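\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\HR}{\textsl{HR-$\text{Q}_\text{L}^\text{U}$}}
\newcommand{\HRL}{\textsl{HR-$\text{Q}_\text{L}$}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{\Large\bf A Fixed-Point View on Stable Many-To-One Matching\\ with Lower Quota Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Hospital Residents problem with lower and upper quotas, every hospital must either stay closed or receive a number of residents between its two quotas. Boehmer and Heeger [WINE 2020] showed that if no lower quota exceeds two, then one can find a stable matching, or decide that there is none, in $\mathcal O(n^3m)$ time for $n$ residents and $m$ hospitals. We give a short, self-contained proof in which one counting inequality replaces their analysis of generalized rotations. The resulting algorithm runs in linear time, and hence in $\mathcal O(nm)$ time.
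\end{abstract}

\section{Introduction}
The Hospital Residents problem goes back to Gale and Shapley~\cite{GS}. Residents and hospitals rank each other, each hospital has an upper quota, and one looks for an assignment from which no resident and hospital want to deviate together. Such a stable matching always exists.

A hospital or a course of study may also need a minimum number of participants in order to run at all. Bir\'o et al.~\cite{BFIM} therefore added lower quotas and allowed hospitals to close. In the resulting problem, \HR, a stable matching need not exist, and deciding whether it does is NP-complete already for lower quotas at most three. They left open the case of lower quotas at most two, which contains \textsc{Stable Roommates}. Boehmer and Heeger~\cite{BH} settled it with an $\mathcal O(n^3m)$-time algorithm.

\subsection{Our Contributions}
We reprove the theorem of Boehmer and Heeger, for arbitrary upper quotas and incomplete preference lists, and lower the running time to linear (Theorem~\ref{thm:main}).

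Stable matchings arise from the fixed points of one round of applications and rejections. Suppose that the status of $k$ resident-hospital pairs is unknown before such a round. Our key observation is that the status of at most $k$ pairs is unknown after it, provided that all lower quotas are at most two (Lemma~\ref{lem:width}). As a consequence, one can proceed as for \textsc{2-Sat}: guess the status of one pair, propagate the guess, and keep it for good unless it leads to a contradiction.

\subsection{Related Work}
The only earlier proof that we know of is that of Boehmer and Heeger~\cite{BH}; we refer to its arXiv version. It extends Irving's algorithm for \textsc{Stable Roommates}~\cite{Irving} by activating and splitting hospitals and by eliminating generalized rotations. These rotations are defined through eight cases, and the analysis takes eleven lemmas. We use neither these tools nor Irving's algorithm.

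Our method comes from the theory of stable networks. Mayr and Subramanian~\cite{MS} studied \emph{scatter-free} gates, which never have more undetermined outputs than undetermined inputs, and solved networks of such gates by propagating values. Subramanian~\cite{Sub} applied this to \textsc{Stable Marriage} and \textsc{Stable Roommates}, and Feder~\cite{Feder} extended the theory to maps that do not increase Hamming distances. The scheme of our algorithm and the ideas behind Lemmas~\ref{lem:prop} and~\ref{lem:safe} belong to this line of work. What we add is the observation that a hospital with lower quota two is scatter-free, together with a direct implementation. Trying both values of a guess in parallel is a device of Even et al.~\cite{EIS}.

Fixed-point descriptions similar to Lemma~\ref{lem:fix} were also used by Adachi~\cite{Adachi}, Fleiner~\cite{Fleiner}, and Hatfield and Milgrom~\cite{HM}. Their existence arguments need monotonicity, which fails here because a second applicant makes a hospital withdraw its rejection of the first. None of the results cited in this section is assumed in our proofs.

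\subsection{Structure of the Paper}
Section~\ref{sec:pre} defines the problem and restates it in terms of fixed points. Section~\ref{sec:two} describes the algorithm and then proves its correctness and running time.

\section{Preliminaries}\label{sec:pre}
An instance of \HR{} consists of a set $R$ of $n$ \emph{residents}, a set $H$ of $m$ \emph{hospitals}, and a set $E\subseteq R\times H$ of mutually acceptable \emph{pairs}. For $X\subseteq E$ and $a\in R\cup H$, let $X_a$ be the set of pairs in $X$ that contain $a$. Each $a$ has a strict preference list over its acceptable partners, which we also read as an order on $E_a$. Each hospital $h$ has integer quotas $1\le l(h)\le u(h)$. The problem \HRL{} is the special case in which $u(h)=n+1$ for all $h$. The symbol $\sd$ denotes symmetric difference.

A \emph{matching} is a set $M\subseteq E$ with $|M_r|\le 1$ for every resident $r$. A resident $r$ \emph{desires} $h$ if $(r,h)\in E$ and $r$ is unmatched or prefers $h$ to her hospital in $M$. A hospital $h$ is \emph{closed} if $M_h=\emptyset$, \emph{open} otherwise, and \emph{full} if $|M_h|=u(h)$. The matching is \emph{stable} if the following hold.
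\begin{itemize}
\item \emph{Feasibility:} every open hospital $h$ satisfies $l(h)\le |M_h|\le u(h)$.
\item \emph{No blocking pair:} if $r$ desires an open hospital $h$, then $h$ is full and prefers each of its residents to $r$.
\item \emph{No blocking coalition:} every closed hospital $h$ is desired by fewer than $l(h)$ residents.
\end{itemize}

\paragraph{Applications and rejections.}
Think of $Y\subseteq E$ as a set of rejected applications. Let $\mu(Y)$ be the matching that gives each resident $r$ her best pair in $E_r\setminus Y$, if there is one. The residents add these pairs to their rejected applications, so the set of all applications is
\[
\alpha(Y):=Y\cup\mu(Y).
\]
For $S\subseteq E_h$, let $\tau(S)$ be what remains of $S$ after removing the $\min\{|S|,u(h)\}$ pairs that $h$ likes best. Out of the applications $S$, hospital $h$ rejects
\[
\rho(S):=\begin{cases} S&\text{if }|S|<l(h),\\ \tau(S)&\text{otherwise.}\end{cases}
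\]
One round thus turns $Y$ into $f(Y):=\bigcup_{h\in H}\rho(\alpha(Y)_h)$. We call $Y$ a \emph{fixed point} if $f(Y)=Y$.

\begin{lemma}\label{lem:fix}
A matching $M$ is stable if and only if $M=\mu(Y)$ for some fixed point $Y$.
\end{lemma}
\begin{proof}
{\bfseries($\Rightarrow$)} Let $Y:=\{(r,h)\mid r\text{ desires }h\}$. Then $\mu(Y)=M$, so hospital $h$ receives $S=Y_h\cup M_h$. If $h$ is closed, then $S=Y_h$ and $|S|<l(h)$. If $h$ is open, then $l(h)\le|M_h|\le u(h)$, and either $Y_h=\emptyset$ or $M_h$ consists of the $u(h)$ best pairs of $S$. In all cases $\rho(S)=Y_h$.

{\bfseries($\Leftarrow$)} Hospital $h$ receives the disjoint union $S=Y_h\cup M_h$ and rejects exactly $Y_h$. By the definition of $\mu$, we have $(r,h)\in Y_h$ whenever $r$ desires $h$. If $|S|<l(h)$, then $h$ is closed and is desired by fewer than $l(h)$ residents. Otherwise, $M_h$ consists of the $\min\{|S|,u(h)\}$ best pairs of $S$. Then $h$ is open and obeys its quotas, and if $Y_h\ne\emptyset$, then $h$ is full and prefers all of $M_h$ to all of $Y_h$.
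\end{proof}

\section{Lower Quota Two}\label{sec:two}
From now on, $l(h)\le 2$ for every hospital $h$. We prove the following.

\begin{theorem}\label{thm:main}
Given an instance of \HR{} (in particular, of \HRL) with all lower quotas at most two, one can compute a stable matching or decide that none exists in $\mathcal O(n+m+|E|)\subseteq\mathcal O(nm)$ time.
\end{theorem}

\subsection{Description of the Algorithm}
The algorithm searches for a fixed point by shrinking an \emph{interval}
\[
I=[P,Q]:=\{Y\mid P\subseteq Y\subseteq Q\},\qquad\text{where }P\subseteq Q\subseteq E.
\]
The pairs in $Q\setminus P$ are undecided, and their number is the \emph{width} $w(I)$. We call $I$ \emph{invariant} if $f(Y)\in I$ for all $Y\in I$.

To bound $f$ on $I$, put $A:=\alpha(P)$ and $B:=\alpha(Q)$. These are the applications that are certain and those that are still possible. Define $F(I):=[P',Q']$ hospital by hospital:
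\begin{equation}\label{eq:F}
(P'_h,Q'_h):=\begin{cases}
(\tau(A_h),\,\tau(B_h))&\text{Case 1: }|A_h|\ge l(h),\\
(A_h,\,B_h)&\text{Case 2: }|A_h|<l(h)\text{ and }A_h\in\{\emptyset,B_h\},\\
(\emptyset,\,A_h\cup\tau(B_h))&\text{Case 3: otherwise.}
\end{cases}
\end{equation}
We show below that every fixed point in $I$ also lies in $F(I)$. Algorithm~\ref{alg} uses this to propagate its guesses.

\begin{algorithm}[ht]
\caption{Algorithm for \HR{} with lower quotas at most two}\label{alg}
\begin{algorithmic}[1]
\State $[P,Q]\gets[\emptyset,E]$
\While{$P\ne Q$}
  \State Pick any $e\in Q\setminus P$.
  \State Run \textsc{Propagate} on $[P\cup\{e\},Q]$ and on $[P,Q\setminus\{e\}]$ in parallel.
  \If{both runs fail} \Return NO \EndIf
  \State $[P,Q]\gets$ the result of the first run to succeed (abort the other run)
\EndWhile
\State \Return $\mu(P)$
\Statex
\Procedure{Propagate}{$[P,Q]$}
  \While{$[P,Q]\not\subseteq[P',Q']$, where $[P',Q']=F([P,Q])$,}
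    \State Add one pair of $P'\setminus P$ to $P$, or delete one pair of $Q\setminus Q'$ from $Q$.
    \If{$P\not\subseteq Q$} \textbf{fail} \EndIf
  \EndWhile
  \State \Return $[P,Q]$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Correctness of the Algorithm}
We begin with the counting inequality. It implies that a successful run ends in an invariant interval, and also that it is safe to commit to such an interval.

\subsubsection{Counting Undecided Pairs}
\begin{lemma}\label{lem:width}
For every interval $I$, we have $f(Y)\in F(I)$ for all $Y\in I$, and $w(F(I))\le w(I)$.
\end{lemma}
\begin{proof}
Let $I=[P,Q]$. The map $\alpha$ is monotone: if $Y\subseteq Z$, then the best pair of $E_r\setminus Y$ either lies in $Z$ or is the best pair of $E_r\setminus Z$. Hence $A\subseteq\alpha(Y)\subseteq B$ for all $Y\in I$. Every resident matched by $\mu(Q)$ is also matched by $\mu(P)$, so
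\[
|B|-|A|=|Q|+|\mu(Q)|-|P|-|\mu(P)|\le w(I).
\]
It therefore suffices to show, for each hospital $h$ and arbitrary sets $A_h\subseteq S\subseteq B_h\subseteq E_h$, that the sets defined in~\eqref{eq:F} satisfy
\begin{equation}\label{eq:local}
P'_h\subseteq\rho(S)\subseteq Q'_h\qquad\text{and}\qquad|Q'_h|-|P'_h|\le|B_h|-|A_h|.
\end{equation}
Note that $\tau$ is monotone, since a pair of $S$ lies in $\tau(S)$ exactly if $S$ contains at least $u(h)$ better pairs.

{\bfseries Case 1:} Here $\rho(S)=\tau(S)$, which gives the inclusions. The inequality holds because $\tau$ removes at least as many pairs from $B_h$ as from $A_h$.

{\bfseries Case 2:} If $A_h=\emptyset$, then the inclusions follow from $\rho(S)\subseteq S$. If $A_h=B_h$, then $\rho(S)=S=A_h$. The inequality is an equality.

{\bfseries Case 3:} Now $0<|A_h|<l(h)\le2$ and $A_h\neq B_h$. Thus $|A_h|=1$, $u(h)\ge l(h)=2$, and $|B_h|\ge2$. Either $S=A_h$ and $\rho(S)=A_h$, or $|S|\ge2$ and $\rho(S)=\tau(S)\subseteq\tau(B_h)$. Since $\tau$ removes at least two pairs from $B_h$, we get $|Q'_h|\le1+(|B_h|-2)=|B_h|-|A_h|$.
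\end{proof}

Case 3 is the only place where the proof of Theorem~\ref{thm:main} uses $l(h)\le2$. With lower quota three, a third application would cancel two rejections at once, so one undecided pair could give rise to two.

\subsubsection{Invariant Intervals}
\begin{lemma}\label{lem:prop}
On input $I$, \textsc{Propagate} either fails or returns an invariant subinterval of $I$. It does not fail if $I$ contains a fixed point.
\end{lemma}
\begin{proof}
Each step fails or decreases the width, so the procedure terminates. By Lemma~\ref{lem:width}, a fixed point $Y$ in the current interval satisfies $P'\subseteq Y\subseteq Q'$. Hence the next step preserves $P\subseteq Y\subseteq Q$ and does not fail.

A returned interval $J$ satisfies $J\subseteq F(J)$. As $w(F(J))\le w(J)$, this forces $J=F(J)$. Thus $J$ is invariant by Lemma~\ref{lem:width}.
\end{proof}

\begin{lemma}\label{lem:safe}
If a fixed point exists, then every invariant interval contains one.
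\end{lemma}
\begin{proof}
Let $Z$ be a fixed point and let $I=[P,Q]$ be invariant. The set $Y:=(Z\cup P)\cap Q$ agrees with $Z$ on all undecided pairs, so it is the unique member of $I$ that minimizes $|Y\sd Z|$. The interval $J:=[Y\cap Z,Y\cup Z]$ contains $Y$ and $Z$. By Lemma~\ref{lem:width}, $F(J)$ contains $f(Y)$ and $f(Z)=Z$, and
\[
|f(Y)\sd Z|\le w(F(J))\le w(J)=|Y\sd Z|.
\]
Since $f(Y)\in I$, the uniqueness of $Y$ gives $f(Y)=Y$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
\textbf{Correctness.} The initial interval $[\emptyset,E]$ is invariant. By Lemma~\ref{lem:prop}, each completed iteration of the main loop replaces the current interval by an invariant one of smaller width. If the loop ends with $P=Q$, then invariance says that $f(P)=P$, so $\mu(P)$ is stable by Lemma~\ref{lem:fix}. If both runs of an iteration fail, then by Lemma~\ref{lem:prop} neither half of the current interval contains a fixed point. By Lemma~\ref{lem:safe} there is no fixed point at all, and by Lemma~\ref{lem:fix} there is no stable matching.

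\medskip\noindent
\textbf{Running time.} Let $N:=n+m+|E|$. By bucket sorting, we link each pair to its positions in its two preference lists in $\mathcal O(N)$ time. A \emph{decision} adds an undecided pair to $P$ or deletes it from $Q$. We claim that $F([P,Q])$ can be maintained in $\mathcal O(N)$ total time along any sequence of decisions that starts at $[\emptyset,E]$.
\begin{itemize}
\item For each resident, store her best pair outside $P$ and her best pair outside $Q$, if they exist. The first only moves down her list, and the second is updated by one comparison. This maintains $A$, which only grows, and $B$, which only shrinks.
\item For each hospital $h$, store $|A_h|$, $|B_h|$, and pointers to the $u(h)$-th best pairs of $A_h$ and of $B_h$ (past the end of the list if there is no such pair). The first pointer only moves up the list, and the second only moves down. The sets $\tau(A_h)$ and $\tau(B_h)$ consist of the members of $A_h$ and $B_h$ behind the respective pointer, so maintaining them takes $\mathcal O(|E_h|)$ time in total.
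\item Each of the conditions $A_h\ne\emptyset$, $A_h=B_h$, and $|A_h|\ge l(h)$ stays true once it holds. So $h$ changes its case in~\eqref{eq:F} at most three times, and each time we recompute $(P'_h,Q'_h)$ in $\mathcal O(|E_h|)$ time.
\end{itemize}
This proves the claim. With constant overhead per change, we also keep $Q\setminus P$, $P'\setminus P$, and $Q\setminus Q'$ as doubly linked lists. Every test and choice in Algorithm~\ref{alg} then takes constant time.

The two runs of an iteration work on two identical copies of these data. They alternate single instructions and log their writes to memory. When one run succeeds, we undo the writes of the other and repeat the writes of the successful run on that copy. The iteration thus costs at most a constant times as much as its successful run. The successful runs, with their guesses, form a single sequence of decisions, so these iterations take $\mathcal O(N)$ time in total. There is at most one iteration in which both runs fail. Up to its failing step, each of these two runs extends that sequence of decisions, so it also takes $\mathcal O(N)$ time.
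\end{proof}

Boehmer and Heeger~\cite{BH} also deduced a version of the Rural Hospitals Theorem from their algorithm. It is not needed above, but it follows from the same inequality.

\begin{proposition}
If all lower quotas are at most two, then any two stable matchings $M$ and $M'$ match the same residents and have equally many open hospitals.
\end{proposition}
\begin{proof}
Let $Y$ and $Y'$ be the fixed points built from $M$ and $M'$ in the proof of Lemma~\ref{lem:fix}, and put $X:=Y\cup M$ and $X':=Y'\cup M'$. For a resident $r$, the sets $Y_r$ and $Y'_r$ are initial segments of her list. Hence $|X_r\sd X'_r|\le|Y_r\sd Y'_r|$, and this is strict if $r$ is matched in just one of $M$ and $M'$. For a hospital $h$, applying~\eqref{eq:local} with $A_h=X_h\cap X'_h$ and $B_h=X_h\cup X'_h$ gives $|Y_h\sd Y'_h|\le|X_h\sd X'_h|$. Summing over residents and over hospitals shows that all these inequalities are equalities. In particular, the same residents are matched.

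Suppose that $|M_h|<|M'_h|$, so $h$ is not full in $M$. If $h$ were open in $M$, then $Y_h=\emptyset$ and $|X_h\sd X'_h|\ge|X'_h|-|X_h|>|Y'_h|=|Y_h\sd Y'_h|$, a contradiction. So $h$ is closed in $M$, and $X_h=Y_h$ has at most one element. Now
\[
0=|X_h\sd X'_h|-|Y_h\sd Y'_h|=|M'_h|-2|M'_h\cap Y_h|
\]
gives $|M'_h|=2$. By symmetry, $|M_h|$ and $|M'_h|$ are either equal or are $0$ and $2$ in some order. Since $|M|=|M'|$, both orders occur equally often.
\end{proof}

\section{Conclusion}
Lower quota two is tractable because a round of applications and rejections never increases the number of undecided pairs. Boehmer and Heeger~\cite{BH} ask whether tractability extends to a non-bipartite model in which hospitals are matched to one another. We have not addressed this question, and it would be interesting to know whether that model has a fixed-point description with the same property.

\end{document}
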